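# Decidable Trace Semantics of Nominal Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linear-time equivalence of nominal systems is undecidable when branching is nondeterministic, and decidable when branching is weighted over a field. We locate the boundary for every type of branching given by a finite algebra. Equivalence is decidable if and only if the algebra is *reset-free*. This is a nilpotence condition that can be tested in polynomial time. The positive half allows any number of registers and ordered data; the negative half needs only two registers and equality tests. The same condition determines whether a complete effective proof system exists, and whether observations of bounded depth suffice. As applications, we classify the decidable graded trace semantics with finitely many trace values, extend the classification to systems with name allocation, and prove that freeze temporal logic with modular counting is decidable for any number of registers.

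## 1 Introduction

Nominal sets give a uniform account of automata and transition systems that store data from an infinite domain [3, 10]. The main obstacle to their use in verification is that linear-time equivalence is often undecidable, already for nondeterministic register automata [16]. Decidability can be recovered by allowing only one register [4], by imposing a discipline of name allocation [18], or by replacing nondeterminism with weights in a field [2].

Schulze, Schröder and Cengiz [19] treat the semantics of nominal systems algebraically, by means of graded monads [15]. In their framework, branching is described by the depth-0 operations of a theory, and trace semantics arises when transitions distribute over these operations. They obtain equational proofs and games for equivalence at each finite depth. Equivalence itself concerns all depths at once. This raises the question of which algebraic laws of branching make it decidable.

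We answer the question for all finite algebras. An algebra *has a reset* if there are a term $t$, elements $a\ne b$ and parameters $\bar c,\bar d$ such that

$$t(a,\bar c)=a,\qquad t(b,\bar c)=b,\qquad t(a,\bar d)=t(b,\bar d). \tag{1}$$

Thus one choice of parameters preserves a bit and another erases it. For nondeterminism, $t(x,y)=x\vee y$ provides a reset. Our contributions are the following.

- We prove that equivalence of orbit-finite automata with branching in a finite algebra is decidable exactly if the algebra has no reset (Theorem 3.4). No further assumption on the algebra is made.
- For the positive half, we show that reachability in the compact space of *all* valuations of the states needs only boundedly many steps. This property survives two cascade constructions (Section 4), which together capture every reset-free algebra (Section 5).
- We derive dichotomies for graded trace semantics and for systems with name allocation, as well as a decidable temporal logic with arbitrarily many registers (Section 6).

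**Related work.** The closest result is due to Bojańczyk, Fijalkow, Klin and Moerman [2]. They decide equivalence of weighted register automata over a field by bounding chains of equivariant subspaces; Yang, Bojańczyk and Klin [22] extend this to further data domains. That method also handles infinite fields and gives complexity bounds, which ours does not. It works in a single characteristic, whereas reset-free algebras can combine and nest counting in different characteristics. Our undecidability proof adapts the usual encodings [4, 16], and our automata are nominal instances of generalized determinization [20].

Twin polynomials and their connection with nilpotence come from tame congruence theory [8], in particular from work of Kearnes and Kiss [12, 13, 14]. The minimal-set and centrality arguments behind Section 5 are versions of standard arguments in that theory. For circuits, nilpotent algebras lead to open lower-bound problems on modular counting [9, 11]. We need only one known fact of this kind, due to Barrington, Beigel and Rudich [1]. We also use Simon's factorization forests [21].

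## 2 Preliminaries

**Nominal sets.** We take $\mathbb A=\mathbb Q$ as the set of names. We consider both *equality names*, acted on by finite permutations [17], and *ordered names*, acted on by the group $G$ of order automorphisms. Write $G_S$ for the pointwise stabilizer of a finite set $S$. A nominal set is a set with a group action in which every element $x$ has a finite support; the least one is $\operatorname{supp}(x)$.

Every nominal set over equality names is also one over ordered names, and this preserves orbit-finiteness and equivariance. We therefore prove positive results for ordered names, using these standard facts [3]:

- Every orbit is isomorphic to the set of $j$-element subsets of $\mathbb Q$, for some $j$.
- Finite products of orbit-finite sets have finitely many $G_S$-orbits, with computable representatives.
- The stabilizer of $x$ is $G_{\operatorname{supp}(x)}$, and a finite $G_S$-invariant subset of a nominal set is fixed pointwise.

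**Universal algebra.** An algebra $A$ is a nonempty set with finitely many operations. A *polynomial* is a term operation in which elements of $A$ may occur as constants. Congruences are the equivalence relations preserved by all unary polynomials. The congruence generated by $(a,b)$ is the equivalence relation generated by the pairs $(ha,hb)$, for unary polynomials $h$.

We write $T_AX$ for the set of term operations $A^X\to A$. Each of them depends on a least finite set of variables, its *essential* variables. If $X$ is nominal, so is $T_AX$, where names act trivially on $A$.

## 3 Nominal Systems with Algebraic Branching

**Definition 3.1.** Let $A$ be a finite algebra. An *$A$-automaton* consists of orbit-finite sets $Q$ of states and $\Sigma$ of letters, and equivariant maps

$$o\colon Q\to A,\qquad \delta\colon Q\times\Sigma\to T_AQ.$$

Words act on valuations $s\in A^Q$ by $(\sigma s)(q)=\delta(q,\sigma)(s)$ and $(uv)s=u(vs)$. The *behaviour* of $q$ is $[\![q]\!](w)=(wo)(q)$. Two states are *equivalent* if they have the same behaviour.

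An automaton is specified by giving outputs and terms on representatives of orbits. The number of *registers* is the largest size of the support of a state. Since terms are finite, automata do not guess names. The two-element join semilattice yields nondeterministic automata, and the two-element Boolean algebra yields alternating automata. A semiring, viewed as a left module over itself, yields weighted automata.

**Definition 3.2.** The *twin set* of a polynomial $t(x,\bar y)$ consists of the maps $t(-,\bar c)$ for all $\bar c$. Members of a common twin set are *twins*. A set $K$ of self-maps is *reset-free* if there are no $f,g\in K$ and $a\ne b$ with $fa=a$, $fb=b$ and $ga=gb$. An algebra is reset-free if all its twin sets are.

Constants can be treated as parameters, so this is the negation of (1). Equivalently, for $a\ne b$, the subalgebra of $A^4$ generated by $(a,b,a,b)$ and all $(c,c,d,d)$ contains no tuple $(a,b,e,e)$. This can be checked in polynomial time. Note also that twin sets are closed under setwise composition.

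**Example 3.3.**

1. A two-element algebra is reset-free iff all its operations are affine over $\mathbb F_2$.
2. A finite semiring, as a module over itself, is reset-free iff it is a ring.
3. A finite group is reset-free iff it is nilpotent.
4. Equip $\mathbb Z_3\times\mathbb Z_2$ with addition and the operation $(y,x)\mapsto(x,0)$, where $x\in\{0,1\}$ is reread modulo 3. This algebra is reset-free. Its automata can count, modulo 3, the suffixes on which an $\mathbb F_2$-weighted register automaton is nonzero.

**Theorem 3.4 (Dichotomy).** *For a finite algebra $A$, over either equality or ordered names, the following are equivalent.*

1. *$A$ is reset-free.*
2. *For all states $q,q'$ of an $A$-automaton there is $n$ such that, for every $s\in A^Q$, if $(ws)(q)=(ws)(q')$ holds for all $|w|\le n$, then it holds for all $w$.*
3. *Equivalence of states in $A$-automata is decidable.*
4. *Equivalence of states in $A$-automata is recursively enumerable.*

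*If these conditions fail, equivalence is $\Pi^0_1$-complete, already for equality names and two registers.*

By item 4, a reset excludes every sound and complete effective proof system for equivalence. In particular, it excludes every such extension of graded nominal algebra by rules for recursion. The main work lies in the implication from 1 to 2.

## 4 Bounded Flows

**Definition 4.1.** A *flow* is a space $X=C_1^{Q_1}\times\dots\times C_m^{Q_m}$, with $C_i$ finite and $Q_i$ orbit-finite, together with continuous maps $x\mapsto\sigma x$ for $\sigma\in\Sigma$, such that $\pi\cdot(\sigma x)=(\pi\cdot\sigma)(\pi\cdot x)$ for $\pi\in G$.

A number $n$ is a *bound* for $C\subseteq X$ if, whenever $ux\in C$, there is a word $v$ with $|v|\le n$ and $vx\in C$. A flow is *bounded* if every clopen set has a bound.

We use the product topology, so $X$ is compact, and the clopen sets are those depending on finitely many coordinates. Points of $X$ need not be finitely supported. Clopen sets are, and a bound for $C$ is also a bound for $\pi\cdot C$. Every $A$-automaton defines a flow $A^Q$.

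**Proposition 4.2.** *Suppose that the coordinates of the maps $x\mapsto\sigma x$ are computable as truth tables. Given an equivariant point $x_0$ and a clopen set $C$ that has a bound, one can decide whether $ux_0\in C$ for some $u$.*

A flow is *linear* if it is a finite product of flows $\mathbb F^P$ on which letters act linearly. Here each $\mathbb F$ is a finite prime field, and different factors may have different characteristics.

**Theorem 4.3.** *Linear flows are bounded.*

For induction we need a stronger property. A flow $X$ is *robust* if $X\times L$ is bounded for every linear flow $L$. Theorem 4.3 says that the one-point flow is robust.

An *affine extension* of $X$ is a flow $X\times\mathbb F^P$ of the form

$$\sigma(x,y)=(\sigma x,\ \ell_\sigma y+g_\sigma(x)),$$

where the $\ell_\sigma$ form a linear flow and the $g_\sigma\colon X\to\mathbb F^P$ form an equivariant family of continuous maps.

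**Theorem 4.4.** *Affine extensions of robust flows are robust.*

For the second construction, let $Y$ be finite. Let $\mathcal K$ be a collection of nonempty reset-free subsets of $Y^Y$, closed under setwise composition. A *thread extension* of $X$ is a flow $X\times Y^P$ of the form

$$\sigma(x,y)=(\sigma x,y'),\qquad y'(p)=k_{p,\sigma}(x)\big(y(\tau(p,\sigma))\big).$$

Here $\tau\colon P\times\Sigma\to P$, the sets $K_{p,\sigma}\in\mathcal K$ and the locally constant maps $k_{p,\sigma}\colon X\to K_{p,\sigma}$ are all given equivariantly.

**Theorem 4.5.** *Thread extensions of robust flows are robust.*

## 5 Reset-Free Algebras

A flow $X'$ *covers* $X$ if there are a subset $Z\subseteq X'$ closed under letters and a surjection $Z\to X$ commuting with letters, such that the preimage of each clopen set is the intersection of $Z$ with a clopen set. Bounds then pass from $X'$ to $X$. Since $X'\times L$ covers $X\times L$, so does robustness.

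**Theorem 5.1 (Decomposition).** *Let $A$ be finite and reset-free, and let $\beta$ be a minimal nontrivial congruence. Then $A/\beta$ is reset-free. The flow $A^Q$ of any $A$-automaton is covered by an affine extension or a thread extension of the induced flow $(A/\beta)^Q$.*

Induction on $|A|$, using Theorems 4.3–4.5, now gives:

**Corollary 5.2.** *The flow of every automaton over a finite reset-free algebra is robust, hence bounded.*

## 6 Case Study: Traces, Name Allocation and Logic

**Graded trace semantics.** Let $T$ be a monad on sets presented by finitely many finitary operations and arbitrary equations. A *$T$-system* is an equivariant map $\gamma\colon Q\times\Sigma\to TQ$ with $Q,\Sigma$ orbit-finite. Its trace semantics is given by the graded monad $M_nX=(\Sigma^n\to_{\mathrm{fs}}TX)$. Explicitly, $\gamma^{(n)}(q)(w)$ is $[\![q]\!](w)$ evaluated in the algebra $T1$, with every output equal to the generator. The finite powerset monad gives the trace semantics of nondeterministic nominal transition systems considered in [19].

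**Corollary 6.1.** *If $T1$ is finite, then trace equivalence of $T$-systems is decidable iff $T1$ is reset-free.*

**Name allocation.** We now use equality names and the abstraction functor $[\mathbb A]$. An *$A$-automaton with binding* has an additional equivariant map $\delta^{\mathrm b}\colon Q\to[\mathbb A]T_AQ$. It reads *bar strings*, which consist of letters from $\Sigma$ and binders ${|}a$. Define valuations by

$$v_\epsilon=o,\qquad v_{\sigma w}=\sigma v_w,\qquad v_{{|}aw}(q)=t\big((a\ c)\cdot v_w\big),$$

where $c$ is fresh and $\delta^{\mathrm b}(q)=\langle c\rangle t$. The valuation $v_w$ depends only on the $\alpha$-equivalence class of $w$, and is supported by the set $\mathrm{FN}(w)$ of free names. States are equivalent if every $v_w$ agrees on them.

Suppose that $A$ has a constant $0$ such that $\{0\}$ is a subalgebra. Call the automaton *regular* if $\delta(q,\sigma)=0$ whenever $\operatorname{supp}\sigma\not\subseteq\operatorname{supp}q$. For the two-element semilattice and $\Sigma=\mathbb A$, these are the regular nondeterministic nominal automata of [18], with the bar language semantics that underlies global freshness.

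**Theorem 6.2.**

1. *Equivalence of $A$-automata with binding is decidable iff $A$ is reset-free.*
2. *Equivalence of regular $A$-automata with binding is decidable for every finite $A$ with a constant $0$ as above.*

Item 2 is a direct adaptation of the bounded-name argument of [18]; see [6] for alternating automata. Together, the two items show that restricting free input to stored names is needed for decidability precisely when branching has a reset.

**Modular temporal logic.** Over finite words whose letters carry a label and a name, consider the formulae

$$\varphi::=\mathit{label}\mid{\uparrow_r^{=}}\mid{\uparrow_r^{<}}\mid\neg\varphi\mid\varphi\wedge\varphi\mid{\downarrow_r}\varphi\mid\mathsf X\varphi\mid\mathsf{Mod}_m\varphi .$$

The operator $\downarrow_r$ stores the current name in register $r$, and the atoms $\uparrow_r$ compare the current name with that register. The formula $\mathsf X\varphi$ says that a next position exists and satisfies $\varphi$. The formula $\mathsf{Mod}_m\varphi$ says that the number of positions satisfying $\varphi$, from the current one onwards, is divisible by $m$.

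**Theorem 6.3.** *Satisfiability in this logic is decidable, with no restriction on registers, moduli or nesting.*

In contrast, ordinary freeze LTL is undecidable with two registers [4].

## 7 Conclusions and Future Work

For finite algebraic branching, resets are the only obstruction to deciding linear-time equivalence of nominal systems. Adding ordered data, or adding name allocation, leaves this boundary unchanged.

Our algorithm terminates by compactness, and we have not established a complexity bound. We also leave open the classification for infinite algebras, and for systems that can test global freshness when it is not marked in the input.

## References

1. D. A. M. Barrington, R. Beigel, S. Rudich. Representing Boolean functions as polynomials modulo composite numbers. *Comput. Complexity* 4, 1994.
2. M. Bojańczyk, J. Fijalkow, B. Klin, J. Moerman. Orbit-finite-dimensional vector spaces and weighted register automata. *TheoretiCS* 3, 2024.
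3. M. Bojańczyk, B. Klin, S. Lasota. Automata theory in nominal sets. *Log. Methods Comput. Sci.* 10, 2014.
4. S. Demri, R. Lazić. LTL with the freeze quantifier and register automata. *ACM Trans. Comput. Log.* 10, 2009.
5. P. van Emde Boas. The convenience of tilings. In *Complexity, Logic, and Recursion Theory*, 1997.
6. F. Frank, D. Hausmann, S. Milius, L. Schröder, H. Urbat. Alternating nominal automata with name allocation. LICS 2025.
7. R. Graham, B. Rothschild, J. Spencer. *Ramsey Theory*. Wiley, 2nd ed., 1990.
8. D. Hobby, R. McKenzie. *The Structure of Finite Algebras*. AMS, 1988.
9. P. Idziak, J. Krzaczkowski. Satisfiability in multivalued circuits. *SIAM J. Comput.* 51, 2022.
10. M. Kaminski, N. Francez. Finite-memory automata. *Theor. Comput. Sci.* 134, 1994.
11. P. Kawałek, J. Krzaczkowski. Complexity classes arising from circuits over finite algebraic structures. arXiv:2604.21831, 2026.
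12. K. Kearnes. A Hamiltonian property for nilpotent algebras. *Algebra Universalis* 37, 1997.
13. K. Kearnes, E. Kiss. Residual smallness and weak centrality. *Int. J. Algebra Comput.* 13, 2003.
14. E. Kiss. An easy way to minimal algebras. *Int. J. Algebra Comput.* 7, 1997.
15. S. Milius, D. Pattinson, L. Schröder. Generic trace semantics and graded monads. CALCO 2015.
16. F. Neven, T. Schwentick, V. Vianu. Finite state machines for strings over infinite alphabets. *ACM Trans. Comput. Log.* 5, 2004.
17. A. Pitts. *Nominal Sets*. Cambridge University Press, 2013.
18. L. Schröder, D. Kozen, S. Milius, T. Wißmann. Nominal automata with name binding. FoSSaCS 2017.
19. H. Schulze, L. Schröder, Ü. Cengiz. Graded semantics of nominal systems. CONCUR 2026. arXiv:2510.24353.
20. A. Silva, F. Bonchi, M. Bonsangue, J. Rutten. Generalizing determinization from automata to coalgebras. *Log. Methods Comput. Sci.* 9, 2013.
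21. I. Simon. Factorization forests of finite height. *Theor. Comput. Sci.* 72, 1990.
22. J. Yang, M. Bojańczyk, B. Klin. The finite length property of the Rado graph and friends. LICS 2026.

## A Omitted Details and Proofs

### Details for Example 3.3

1. Affine twins differ by a constant, so they have the same kernel. A non-affine Boolean operation has a variable in which its Boolean derivative is nonconstant. This gives twins $f,g$ with $f$ bijective and $g$ constant, and then $ff$ and $gf$ form a reset.

2. Twins have the form $x\mapsto sx+c$ with a common $s$. Over a ring they have the same kernel. A finite semiring that is not a ring has $a+c=b+c$ for some $a\ne b$, so $x+y$ provides a reset.

3. Let the group be nilpotent and $a\ne b$. In some quotient by a term of the upper central series, $b=az$ with $z\ne1$ central. There $t(b,\bar c)=t(a,\bar c)z^n$, with $n$ independent of $\bar c$. A reset would give both $z^n=z$ and $z^n=1$. Conversely, finite Engel groups are nilpotent by Zorn's theorem. So in a non-nilpotent group, some iterate of some map $x\mapsto[x,c]$ fixes an element other than $1$. It also fixes $1$, and its twin with $c=1$ is constant.

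4. Twins have the form $(y,x)\mapsto(ny+h(x),nx+c)$ with a common integer $n$. Whether two elements with equal $x$ are identified depends only on $n$. If two elements with different $x$ are fixed, then $n$ is odd and no twin identifies them. ∎

### Proof of Proposition 4.2

Let $S$ support $C$, and write $u^{-1}C=\{x\mid ux\in C\}$. Search for a number $n$ and, for each representative $u$ of a $G_S$-orbit of $\Sigma^{n+1}$, a finite set $V_u\subseteq\Sigma^{\le n}$ such that

$$u^{-1}C\subseteq\bigcup_{v\in V_u}v^{-1}C.$$

Each such inclusion can be checked by a truth table. If $C$ has a bound, the search succeeds by compactness. By equivariance, the inclusions allow us to shorten any word of length greater than $n$ that sends a given point into $C$. It therefore suffices to test $ux_0\in C$ on representatives of the $G_S$-orbits of $\Sigma^{\le n}$. ∎

### Proof of Theorem 4.3

We first recall the argument that OR has unbounded degree modulo any integer [1].

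**Lemma A.1.** *For every finite abelian group $N$ and $k\ge1$ there is $r$ with the following property. If $F\colon\mathcal P(\{1,\dots,r\})\to N$ is a sum of functions each depending on at most $k$ coordinates, then $F(J)=F(\emptyset)$ for some $J\ne\emptyset$.*

*Proof.* Write $F(J)=\sum_{I\subseteq J,\,|I|\le k}c_I$, and put $M=|N|\,k!$. For large $r$, Ramsey's theorem gives a set $J$ of size $M$ on whose subsets $c_I$ depends only on $|I|$. Since $|N|$ divides $\binom Mi=\frac Mi\binom{M-1}{i-1}$ for $1\le i\le k$, we have $F(J)=F(\emptyset)$. ∎

**Lemma A.2.** *Fix a linear flow $L$, a finite abelian group $N$, an element $c\in N$ and a finite set $S\subseteq\mathbb Q$. As $\psi$ ranges over the continuous homomorphisms $L\to N$, there are only finitely many sets*

$$O_\psi=\bigcup_{\pi\in G_S}\pi\cdot\psi^{-1}(c).$$

*Proof.* Group the coordinates of $L$ by their supports. A point $y$ then becomes a colouring of the subsets of $\mathbb Q$ of size at most $k$, with colours in a finite set $\Gamma$. Here $k\ge1$ and $\Gamma$ depend only on $L$. For each $\psi$, choose a finite $B\supseteq S$ and functions $\psi_e\colon\Gamma\to N$ such that

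$$\psi(y)=\sum_{e\subseteq B,\ |e|\le k}\psi_e(y(e)).$$

Then $y\in O_\psi$ iff some order embedding $\iota\colon B\to\mathbb Q$ fixing $S$ has *value* $\sum_e\psi_e(y(\iota e))$ equal to $c$.

Call a partition of $B$ into intervals $B_1<\dots<B_l$ *admissible* if each element of $S$ forms a block by itself. Its *profile* records:

- the number $l$, which blocks are singletons, and which blocks lie in $S$;
- for each $\nu\in\mathbb N^l$ of sum at most $k$, the sum of all $\psi_e$ with $|e\cap B_i|=\nu_i$ for every $i$.

Take $r$ from Lemma A.1 and put $D=2r+2|S|$. The *type* of $\psi$ is the set of profiles of its admissible partitions with at most $D$ blocks. There are finitely many types. We show that $O_\psi\subseteq O_{\psi'}$ whenever $\psi$ and $\psi'$ have the same type. Write $B'$ for the set chosen for $\psi'$.

Let $y\in O_\psi$. Both sets are $G_S$-invariant, so we may assume $\psi(y)=c$. For each $b\in B$, choose a set $H_b$ of $\max(|B|,|B'|)$ rationals above $b$ and below all larger elements of $B$. By the product Ramsey theorem [7], we can arrange that the colour of $e\subseteq B\cup\bigcup_bH_b$ depends only on $e\cap B$ and the numbers $|e\cap H_b|$.

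An admissible partition determines an embedding. Singleton blocks stay in place, and a larger block with least element $b$ is mapped increasingly onto an initial segment of $H_b$. The partition into singletons has value $c$. Choose an admissible partition of value $c$ with as few blocks as possible.

Suppose it has more than $D$ blocks. Then it has $r$ disjoint pairs of adjacent blocks outside $S$. Let $F(J)$ be the value obtained by merging the pairs indexed by $J$. The position of each element depends on at most one coordinate of $J$, so Lemma A.1 applies. It yields a partition of value $c$ with fewer blocks, a contradiction.

Hence $B'$ has an admissible partition with the same profile. Send its singleton blocks to the corresponding singleton blocks of $B$, and its other blocks increasingly into the corresponding sets $H_b$. This is an order embedding fixing $S$. By the choice of the $H_b$ and equality of profiles, it has value $c$. ∎

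Every clopen subset of $L$ is a finite union of sets $C=\varphi^{-1}(c)$, where $\varphi\colon L\to N$ projects onto finitely many coordinates. Let $S$ support $\varphi$, and put $\psi_u(y)=\varphi(uy)$. Then

$$O_{\psi_u}=\bigcup_{\pi\in G_S}(\pi\cdot u)^{-1}C.$$

By Lemma A.2, finitely many words $u$ account for all these sets. Their maximal length is a bound for $C$. ∎

### Proof of Theorem 4.4

The product of an affine extension of $X$ with a linear flow $L$ is an affine extension of the robust flow $X\times L$. So it suffices to prove boundedness.

Let $R$ be the ring of locally constant functions $X\to\mathbb F$, and $R[P]$ the formal polynomial ring with variables $P$. For a letter $\sigma$, let $f\mapsto f^\sigma$ be the ring endomorphism that precomposes coefficients with $\sigma$ and replaces each variable by the corresponding coordinate of $\ell_\sigma y+g_\sigma(x)$. Put $f^{uv}=(f^u)^v$. Then $f^u(x,y)=f(u(x,y))$, and degrees do not increase.

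Let $M_n(f)$ be the $R$-span of $\{f^v\mid |v|\le n\}$. We prove:

> For every $f$ there is $n$ such that $f^u\in M_n(f)$ for all $u$.

This suffices. The indicator function of a clopen set is represented by a polynomial $f$, and if $f^u$ is nonzero at a point, then so is some $f^v$ with $|v|\le n$.

We use induction on the degree $d$ of $f$; the zero polynomial is trivial. Let $V$ be the space of homogeneous polynomials of degree $d$ over $\mathbb F$. The degree-$d$ part of $f^u$ is a locally constant function $F_u\colon X\to V$.

The monomials form an orbit-finite basis of $V$. Substitution by $\ell_\sigma$ therefore makes the full dual space $V^*$ into a linear flow. The maps $g_\sigma$ contribute only terms of lower degree, so

$$\lambda(F_u(x))=(u\lambda)(F_\epsilon(ux))\qquad(\lambda\in V^*).$$

By robustness, the clopen set $\{(x,\lambda)\mid\lambda(F_\epsilon(x))\ne0\}$ has a bound $n$ in $X\times V^*$. Consequently, for all $u$ and $x$,

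$$F_u(x)\in\operatorname{span}_{\mathbb F}\{F_v(x)\mid |v|\le n\},$$

since otherwise a separating functional would violate the bound.

A linear combination witnessing this at $x$ remains valid on a clopen neighbourhood of $x$. By compactness we obtain a finite sum $F_u=\sum_i r_iF_{v_i}$ with $r_i\in R$ and $|v_i|\le n$. For $|u|=n+1$, it follows that

$$h_u=f^u-\sum_i r_if^{v_i}\ \in M_{n+1}(f)$$

is zero or has degree less than $d$.

Let $S$ support $f$. Make these choices on representatives of the finitely many $G_S$-orbits of $\Sigma^{n+1}$, and transport them to the other words. By induction there is a single $m$ such that

$$h_u^w\in M_m(h_u)\subseteq M_{n+1+m}(f)$$

for all $u\in\Sigma^{n+1}$ and all $w$. Finally, $f^{uw}=h_u^w+\sum_i r_i^wf^{v_iw}$, and each $v_iw$ is shorter than $uw$. Induction on word length puts every translate of $f$ in $M_{n+1+m}(f)$. ∎

### Proof of Theorem 4.5

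**Lemma A.3.** *Let $K$ be a reset-free set of self-maps of a finite set, with $KK=K$. For all $f,g\in K$, the map $g$ restricts to a bijection $\operatorname{im}f\to\operatorname{im}g$.*

*Proof.* The map $f$ is an arbitrarily long product in the finite semigroup $K$, so it factors through an idempotent $e\in K$. Since $e$ fixes its image pointwise, $g$ is injective on that image. Thus $|\operatorname{im}f|\le|\operatorname{im}e|\le|\operatorname{im}g|$. So all members of $K$, including $gf$, have images of the same size. ∎

As before, it suffices to prove boundedness. Suppose a clopen set depends on $y$ through $p_1,\dots,p_m$. Running $m$ threads in parallel gives a thread extension with data $P^m$, $Y^m$ and sets $K_1\times\dots\times K_m$. These sets are reset-free, because distinct tuples differ in some component. The map $(x,y)\mapsto(x,y^m)$ commutes with letters, and our set is the preimage of one depending on a single thread. Hence it suffices to bound sets

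$$C=C_0\times\{y\mid y(p)=c\}.$$

Form a graph on $X\times P$ with edges

$$(x,\tau(p,\sigma))\longrightarrow(\sigma x,p)$$

of *colour* $K_{p,\sigma}$ and *label* $k_{p,\sigma}(x)$. A path has a colour word in $\mathcal K^*$ and a composite label, both written with the first edge on the right. For $R\subseteq\mathcal K^*$, an *$R$-path* is a path with colour word in $R$.

Call a set of nodes *definable* if it is the union of a family of sets $C'\times\{p'\}$, with $C'$ clopen, that consists of finitely many $G_S$-orbits for some $S$. Products of orbit-finite sets are orbit-finite. Hence definable sets are closed under finite unions, finite intersections, and predecessors along edges of a given colour and label.

Let $\operatorname{Pre}_{R,h}(O)$ be the set of nodes with an $R$-path of label $h$ into $O$. Call $R$ *good* if for all definable $O$ and all $h$ there is a finite $R_0\subseteq R$ with $\operatorname{Pre}_{R,h}(O)=\operatorname{Pre}_{R_0,h}(O)$. This set is then definable.

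It suffices to show that $\mathcal K^*$ is good. Indeed, the words sending $(x,y)$ into $C$ correspond to the paths from a node $(x,p')$ into $C_0\times\{p\}$ whose label sends $y(p')$ to $c$.

**Step 1.** *For regular $R$ and definable $O$ there is $b$ such that every node with an $R$-path into $O$ has one of length at most $b$.*

Take a deterministic finite automaton for $R$, with states $D$, initial state $d_0$ and final states $D_f$. Define a linear flow on $\mathbb F_2^{P\times D}$ by

$$(\sigma v)(p,d)=v(\tau(p,\sigma),\ d\cdot K_{p,\sigma}).$$

Let $v_{p'}$ be the indicator function of $\{p'\}\times D_f$. A word $u$ gives an $R$-path from $(x,p')$ into $C'\times\{p\}$ iff

$$u(x,v_{p'})\in C'\times\{v\mid v(p,d_0)=1\}.$$

The family defining $O$ gives finitely many orbits of such clopen sets. They have a common bound by robustness of $X$.

**Step 2.** *Finite languages are good, and good languages are closed under union and concatenation.*

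For concatenation this follows from

$$\operatorname{Pre}_{RR',h}(O)=\bigcup_{h=h_1h_2}\operatorname{Pre}_{R',h_2}(\operatorname{Pre}_{R,h_1}(O)).$$

The other claims are immediate.

**Step 3.** *Let $E\subseteq\mathcal K^+$ be regular and good, and suppose all its words have the same idempotent product $K$. Then $E^+$ is good.*

Let $I$ range over the images of members of $K$, and fix a definable $O$. For $n\ge1$, let $\Lambda_n(z,I)$ consist of the restrictions to $I$ of the labels of $(E\cup\dots\cup E^n)$-paths from $z$ into $O$. Put $\Lambda=\bigcup_n\Lambda_n$. Then

$$\Lambda_{n+1}(z,I)=\Lambda_1(z,I)\cup\bigcup\Lambda_n(z',\operatorname{im}k)\circ k|_I, \tag{2}$$

where the union ranges over the $E$-paths from $z$, with endpoint $z'$ and label $k$. For each such path, call $(z,I)\to(z',\operatorname{im}k)$ a *move*. By Lemma A.3, every move $(z,I)\to(z',I')$ satisfies

$$|\Lambda_{n+1}(z,I)|\ge|\Lambda_n(z',I')|. \tag{3}$$

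We show by induction on $j$ that there is $n$ with $|\Lambda_n|\ge\min(j,|\Lambda|)$ at every pair $(z,I)$. The case $j=0$ is trivial. Given $n$ for $j$, let $W$ be the set of pairs at which $|\Lambda_{n+1}|>j$.

Suppose $|\Lambda(z,I)|>j$. Then $(z,I)$ reaches $W$ by a possibly empty sequence of moves. For otherwise, at every reachable pair,

$$|\Lambda_{n+1}|\le\min(j,|\Lambda|)\le|\Lambda_n|.$$

So $\Lambda_{n+1}=\Lambda_n$ at all these pairs. By (2), also $\Lambda=\Lambda_n$ there, contradicting $|\Lambda(z,I)|>j$.

For each $I'$, the set $W_{I'}=\{z'\mid(z',I')\in W\}$ is a finite union of finite intersections of sets $\operatorname{Pre}_{E^i,h}(O)$. It is therefore definable by Step 2, and so is

$$W'=\bigcup_{k\in K}\operatorname{Pre}_{E,k}(W_{\operatorname{im}k}).$$

Apply Step 1 to $E^*$ and $W'$, obtaining $b$. Every pair that reaches $W$ then does so within $b+1$ moves. By (3), the number $n+b+2$ works for $j+1$.

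Taking $j=|K|$ gives $n$ with $\Lambda_n=\Lambda$ everywhere. A composite $hk$ depends only on $k$ and the restriction of $h$ to $\operatorname{im}k$. So in any $E^+$-path into $O$ we can keep the first $E$-path and replace the rest by at most $n$ further $E$-paths, without changing the label. By Step 2, $E^+$ is good.

**Step 4.** For $K\in\mathcal K$, let $R_{0,K}$ consist of the one-letter word $K$. Put

$$R_{i+1,K}=R_{i,K}\cup\bigcup_{K'K''=K}R_{i,K'}R_{i,K''},$$

adding $R_{i,K}^+$ when $K$ is idempotent. All words in $R_{i,K}$ have product $K$. By Steps 2 and 3, these languages are regular and good. Simon's theorem [21] states that, for a finite semigroup $\mathcal K$, one has $\bigcup_KR_{i,K}=\mathcal K^+$ for some $i$. Hence $\mathcal K^*$ is good. ∎

### Proof of Theorem 5.1

**The quotient.** Suppose $A/\beta$ has a reset. Then some twin set $K$ of $A$ contains $f,g$ with

$$fa\mathrel\beta a,\qquad fb\mathrel\beta b,\qquad ga\mathrel\beta gb,\qquad(a,b)\notin\beta.$$

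Choose $n$ such that both $K^n$ and $e=f^n$ are idempotent. By Lemma A.3, the map $h=ef^{n-1}g\in K^n$ permutes $\operatorname{im}e$. We have $hea\mathrel\beta heb$. Applying a power of $h$ gives $ea\mathrel\beta eb$, so $a\mathrel\beta b$, a contradiction.

**Collapsing polynomials.** Call a unary polynomial *collapsing* if it is constant on each $\beta$-class. Suppose $f$ is not collapsing, and consider the pairs in $\beta$ that $f$ keeps distinct. If $(a,b)$ is such a pair, then $(fa,fb)$ generates $\beta$. Hence $(hfa,hfb)$ is again such a pair for some polynomial $h$. By finiteness, some composite

$$h_jf\cdots h_1f \tag{4}$$

fixes two distinct $\beta$-related elements. Replacing its rightmost $f$ by a collapsing twin would give a reset. Thus *twins are either both collapsing or both non-collapsing*.

Call a variable of a polynomial *active* if fixing the other variables gives a non-collapsing map. As just shown, this does not depend on the values chosen.

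**A minimal set.** Choose a non-collapsing $f$ with smallest image. An idempotent power $e$ of (4) is again non-collapsing with smallest image. Its image $U$ contains two distinct $\beta$-related elements; call one of them $0$. Let $\mathcal F$ be the set of unary polynomials with values in $U$. Every non-collapsing member of $\mathcal F$ has image exactly $U$.

The pairs in $\beta$ identified by all members of $\mathcal F$ form a congruence. It is strictly smaller than $\beta$, so it is trivial. Therefore:

$$a\text{ is determined by }a/\beta\text{ and }(fa)_{f\in\mathcal F}. \tag{5}$$

**Transitions.** For each orbit representative $(q,\sigma)$, list $q$ and the essential variables of $\delta(q,\sigma)$ as $q_1,\dots,q_n$. This finite set is invariant under the stabilizer of $(q,\sigma)$, hence fixed pointwise. We can thus write

$$(\sigma s)(q)=t(s(q_1),\dots,s(q_n)),$$

where the polynomial $t$ depends only on the orbit of $(q,\sigma)$, and the $q_i$ depend equivariantly on $(q,\sigma)$.

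For $f\in\mathcal F$, let $f_i=f\,t(0,\dots,-,\dots,0)\in\mathcal F$, with the argument in position $i$. Put $X=(A/\beta)^Q$ and $P=\mathcal F\times Q$.

**Case 1: Every polynomial with values in $U$ has at most one active variable.**

Given $(f,q)$ and $\sigma$, let $i$ be the active position of $ft$, or $i=1$ if there is none. Choose a section $\rho\colon A/\beta\to A$. Define a thread extension $X\times A^P$ by

$$\tau((f,q),\sigma)=(f_i,q_i),\qquad k_{(f,q),\sigma}(x)=t(\rho x(q_1),\dots,-,\dots,\rho x(q_n)),$$

with the argument in position $i$. The associated set $K_{(f,q),\sigma}$ is the twin set of $t$ at that position.

Say that $(x,y)$ *represents* $s$ if $x=s/\beta$ and

$$f'(y(f,q))=f'(s(q))\quad\text{for all }(f,q)\in P\text{ and all twins }f'\text{ of }f.$$

Every $s$ is represented, by taking $y(f,q)=s(q)$. By (5), $s(q)$ is determined by finitely many coordinates of any representative.

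It remains to check that letters preserve representation. Let $f'$ be a twin of $f$, and write $k=k_{(f,q),\sigma}(x)$. Then

$$f'k(y(f_i,q_i))=f'k(s(q_i))=f't(s(q_1),\dots,s(q_n)).$$

The first equality holds because $f'k$ is a twin of $f_i$. The second holds because no position other than $i$ is active in $f't$. So the thread extension covers $A^Q$.

**Case 2: Some polynomial with values in $U$ has two active variables.**

Fixing the remaining variables gives a binary such polynomial $g$. Any two distinct $\beta$-related elements of $U$ generate $\beta$. Hence there are unary polynomials $h_1,h_2$ such that both variables of

$$x\cdot y=g(h_1ex,h_2ey)$$

are active. By minimality of $U$, all left and right multiplications permute $U$. The two divisions are obtained by iterating these permutations, so they are polynomials too. Then

$$m(x,y,z)=\big(x/(y\backslash y)\big)\cdot(y\backslash z)$$

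is a polynomial with values in $U$ that satisfies $m(x,y,y)=x=m(y,y,x)$ on $U$.

For every polynomial $g(\bar x,\bar y)$ with values in $U$, all componentwise $\beta$-related tuples $\bar a',\bar a$, and all $\bar c,\bar d$, we have

$$g(\bar a',\bar d)=m\big(g(\bar a',\bar c),\,g(\bar a,\bar c),\,g(\bar a,\bar d)\big). \tag{6}$$

Indeed, the polynomial $m(g(\bar a',\bar c),g(\bar z,\bar c),g(\bar z,\bar y))$ is constant in $\bar z$ when $\bar y=\bar c$. So no $z_i$ is active, and its values at $(\bar a',\bar d)$ and $(\bar a,\bar d)$ agree.

Consider a $3\times3$ matrix over $U$ with rows $(a_i',a_i,d_i)$, where $a_i'\mathrel\beta a_i$. Apply (6), with $\bar c=\bar a$, to

$$g(\bar x,\bar y)=m\big(m(x_1,a_1,y_1),\,m(x_2,a_2,y_2),\,m(x_3,a_3,y_3)\big).$$

This shows that applying $m$ to the rows and then to the results gives the same value as starting with the columns.

Let $N$ be the $\beta$-class of $0$ within $U$. For $n\in N$ and $u'\mathrel\beta u$ in $U$, put $n+u=m(n,0,u)$ and $u'-u=m(u',u,0)\in N$. The matrix rule gives these identities:

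| Rows | Identity |
|---|---|
| $(n,0,n'),\ (0,0,0),\ (0,0,u)$ | $(n+n')+u=n+(n'+u)$ |
| $(0,0,n'),\ (0,0,0),\ (n,0,0)$ | $n'+n=n+n'$ |
| $(u',u,0),\ (0,0,0),\ (0,0,v)$ | $(u'-u)+v=m(u',u,v)$ |
| $(n,0,u),\ (0,0,u),\ (0,0,0)$ | $(n+u)-u=n$ |

Thus $N$ is a nontrivial abelian group acting freely and transitively on each $\beta$-class of $U$. Equation (6) says that $g(\bar a',\bar y)-g(\bar a,\bar y)$ is independent of $\bar y$.

Choose a surjective homomorphism $\chi$ from $N$ to the additive group of a prime field $\mathbb F$. For $u\in U$, put $\lambda(u)=\chi(u-u_0)$, where $u_0$ is a fixed representative in $U$ of the class of $u$. Then $\lambda(u')-\lambda(u)=\chi(u'-u)$ whenever $u'\mathrel\beta u$. It follows that

$$\lambda ft(a_1,\dots,a_n)-\sum_i\lambda f_i(a_i)$$

does not change when one $a_i$ varies within its class. It is therefore a function $H_{f,t}(a_1/\beta,\dots,a_n/\beta)$. Define an affine extension $X\times\mathbb F^P$ by

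$$y'(f,q)=\sum_i y(f_i,q_i)+H_{f,t}(x(q_1),\dots,x(q_n)).$$

The map $s\mapsto\big(s/\beta,(\lambda f(s(q)))_{(f,q)}\big)$ commutes with letters.

Finally, the pairs in $\beta$ identified by all $\lambda f$ form a congruence. It is strictly smaller than $\beta$, because $\lambda e$ is nonconstant on $N$, so it is trivial. Hence $s(q)$ is determined by finitely many coordinates of the image of $s$, and the affine extension covers $A^Q$. ∎

### Proof of Theorem 3.4

For 1 ⇒ 2, apply Corollary 5.2 to the clopen set $\{s\mid s(q)\ne s(q')\}$. Proposition 4.2 gives 2 ⇒ 3, and 3 ⇒ 4 is trivial. Inequivalence is always recursively enumerable. So it remains to show that a reset makes inequivalence $\Sigma^0_1$-hard.

We reduce from the following standard $\Sigma^0_1$-complete problem (cf. [5]): given finitely many Wang tiles, can some nonempty rectangle be tiled with a white border?

Encode a rectangle as $\#\rho_1\#\rho_2\cdots\#\rho_l$, where each row $\rho_i$ is a nonempty word of pairs (tile, name). Call a nonempty suffix *correct* if it satisfies these conditions.

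- If it starts with $\#$ and contains a second $\#$, then the letters following its first two separators carry the same name.
- If it starts with $(\theta,n)$, then $n$ does not occur again in the current row. If there is a next row, then that row contains $n$, first in a letter $(\theta',n)$ such that $\theta'$ fits below $\theta$. Moreover, these two letters either both end their rows or have successors carrying the same name.

A deterministic automaton with two registers checks correctness. If all suffixes are correct, induction along the rows shows that all rows carry the same sequence of distinct names and that tiles match vertically. Conversely, giving each column of a tiling its own name makes all suffixes correct. The format, the horizontal constraints and the border can be checked without registers.

Take a total deterministic two-register automaton $D$ with states $i_1,i_2$ of empty support. From $i_2$ it checks correctness; from $i_1$ it also checks the register-free conditions.

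Let $t(x,y_1,\dots,y_m)$ and $a,b,\bar c,\bar d$ satisfy (1). Build an $A$-automaton from $m$ copies of $D$, where copy $j$ outputs $c_j$ at accepting states and $d_j$ elsewhere. Add states $(k,z)$ for $k\in\{1,2\}$ and $z\in\{a,b\}$. Put $o(1,z)=a$, $o(2,z)=z$, and

$$\delta((k,z),\sigma)=t\big((2,z),r^{(1)},\dots,r^{(m)}\big),$$

where $r^{(j)}$ is the $j$-th copy of the $\sigma$-successor of $i_k$.

For a word $w$ of length $n\ge1$, we have $[\![(1,z)]\!](w)=h_1\cdots h_n(z)$. Here $h_i=t(-,\bar c)$ if the test started at position $i$ succeeds, and $h_i=t(-,\bar d)$ otherwise. If all tests succeed, the two values are $a$ and $b$. Otherwise, the rightmost failure identifies them. Thus $(1,a)$ and $(1,b)$ are inequivalent iff a tiling exists. ∎

### Proof of Corollary 6.1

Decidability is an instance of Theorem 3.4. For the converse, take the automaton just constructed over $A=T1$, and read its terms in $T$. Add a sink state and a letter $\dashv$. On $\dashv$, let each old state $q$ move to the unary term $o(q)\in T1$ applied to the sink.

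If $w$ does not contain $\dashv$, the trace value of $q$ on $w{\dashv}w'$ is its former value on $w$. On words without $\dashv$, the states $(1,a)$ and $(1,b)$ agree, because they were distinguished only through outputs. So they are trace equivalent iff they were equivalent before. ∎

### Proof of Theorem 6.2

**Item 1.** For undecidability, extend the automaton in the proof of Theorem 3.4 by sending all bound transitions to one sink. The states $(1,a)$ and $(1,b)$ then agree on all strings containing a binder, so the reduction is unchanged.

For decidability, we eliminate binding using the restricted states of [18, 19]. Let $q|_N$ be the orbit of $q$ under the permutations fixing $N\cap\operatorname{supp}q$ pointwise. These orbits form an orbit-finite set $Q'$. For a finitely supported valuation $v$ and $N\subseteq\operatorname{supp}q$, put $\hat v(q|_N)=v(q')$, where $q'\in q|_N$ has all its names outside $N$ fresh for $v$. This is well defined, since any two choices differ by a permutation fixing $\operatorname{supp}v$.

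Define an ordinary automaton on $Q'$, with output $\hat o$, that treats binders as letters. Its transitions from $q|_N$, where $N\subseteq\operatorname{supp}q$, are obtained as follows.

- For $\sigma\in\Sigma$, put $S=\operatorname{supp}\sigma$. Choose $q'\in q|_N$ whose names outside $N$ avoid $S$, and take $t=\delta(q',\sigma)$.
- For ${|}a$, put $S=\{a\}$. Choose $q'\in q|_{N\setminus\{a\}}$ with $a$ fresh for $q'$, and take $t$ with $\delta^{\mathrm b}(q')=\langle a\rangle t$.

In both cases, replace each variable $r$ of $t$ by $r|_{N\cup S}$. Different choices of $q'$ differ by a permutation fixing $N\cup S$, so the result is well defined and equivariant.

By induction on $w$, the new automaton computes $\hat v_w$. For the induction step, choose the unrestricted names of $q'$ fresh for the whole input. Every essential variable $r$ of $t$ has support within $\operatorname{supp}q'\cup S$, so $v_w(r)=\hat v_w(r|_{N\cup S})$. The new transition therefore evaluates to $t(v_w)$. This is $\hat v_{\sigma w}(q|_N)$ in the first case. In the second case it is $\hat v_{{|}aw}(q|_{N\setminus\{a\}})$, which equals $\hat v_{{|}aw}(q|_N)$ because $a$ is fresh for $v_{{|}aw}$.

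Since $v_w(q)=\hat v_w(q|_{\operatorname{supp}q})$, Theorem 3.4 applies.

**Item 2.** We claim that $v_w(q)=0$ unless $\mathrm{FN}(w)\subseteq\operatorname{supp}q$. This follows by induction on $w$. A nonzero free transition reads only stored names and introduces none. A bound transition, after $\alpha$-renaming, introduces only the bound name. Finally, every term sends zeros to zero.

If there are $k$ registers, every $v_w$ is consequently zero or supported by at most $k$ names. Valuations with such supports form an effectively given orbit-finite set, on which letters and binders act computably. We compute the orbits of the $v_w$ by saturation from $o$, and check whether all their members agree on the given states. ∎

### Proof of Theorem 6.3

Let $P=\mathbb Q^k$ be the set of register assignments. We process subformulae from the inside out, building a robust flow $X$ with an equivariant point $x_0$. We maintain the following invariant: the truth of each processed formula at $\sigma w$ under $\rho\in P$ is a computable equivariant function of $(\sigma,\rho,wx_0)$, locally constant in the last argument.

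Start with the one-point flow. Atoms, Boolean connectives and $\downarrow_r$ need no new coordinates.

For $\mathsf X\psi$, add a component $\mathbb F_2^P$, initially zero, that records the truth of $\psi$ at the letter just prepended. This is an affine extension with zero linear part.

For $\mathsf{Mod}_m\psi$, add a component $\mathbb Z_m^P$, initially zero, that is incremented when $\psi$ holds at the letter just prepended. This is a thread extension with $\tau(\rho,\sigma)=\rho$, whose only set $K$ is the group of translations of $\mathbb Z_m$.

Finally, record the truth of the whole formula in one more component, as for $\mathsf X$. By Theorems 4.3–4.5, the resulting flow is bounded. For a representative $\rho$ of each orbit of $P$, Proposition 4.2 decides whether some word sets the last component at $\rho$ to $1$. ∎
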